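\documentclass[peerreview]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ns}{N_{\mathsf{s}}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title{Spectral Efficiency of Random Time-Hopping CDMA with Any Number of Pulses and Arbitrary Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In random Time-Hopping CDMA (TH-CDMA), every user places $\Ns$ pulses among the $N$ chips of a symbol period. Ferrante and Di Benedetto found the large-system spectral efficiency with optimum decoding for $\Ns=1$ and Gaussian inputs. This work determines the limiting mutual information for every $\Ns$, every load, every signal-to-noise ratio, and every input distribution of finite power. The limit is the minimum of the Bethe functional over the fixed points of density evolution, as the replica method predicts for sparse spreading. The proof assumes neither uniqueness of the fixed point nor convexity. For Gaussian inputs, spectral efficiency is shown to increase strictly with $\Ns$ towards that of Direct-Sequence CDMA (DS-CDMA).
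\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{time-hopping} user occupies a bounded number $\Ns$ of chips, however long the symbol period is. When $\Ns=1$, distinct chips carry disjoint sets of users, and the channel splits into independent scalar channels. When $\Ns\geq2$, users link chips into a large random graph, and the channel no longer splits. Since each chip still carries few users, interference does not become Gaussian, as it does in DS-CDMA. This paper computes the rate of optimum decoding in this regime, both for Gaussian inputs and for constellations such as BPSK and QAM.

\subsection{Related Work}
For Gaussian inputs, Verd\'u and Shamai \cite{VS,SV} obtained the spectral efficiency of random DS-CDMA. Ferrante and Di Benedetto \cite{FD} showed that the spectrum of TH-CDMA with $\Ns=1$ is asymptotically Poisson. They deduced that, at load $\beta$ and signal-to-noise ratio $\gamma$, spectral efficiency is
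\begin{equation}\label{eq:FD}
C_1=\sum_{k\geq0}\frac{\beta^ke^{-\beta}}{k!}\log(1+k\gamma),
\end{equation}
and they left $\Ns>1$ open. Fading was added in \cite{Le}, again for $\Ns=1$. Closed forms exist for \emph{regular} sparse spreading, where all chips carry the same number of users \cite{SZS,ZSS}. More generally, spectra of locally tree-like graphs are described by distributional recursions \cite{BL}. That irregular sparse spreading approaches DS-CDMA from below was observed numerically or by non-rigorous methods \cite{YT,FD,ZSS}.

For other inputs, mutual information is not a function of the spectrum. The replica formula for dense spreading \cite{Tan,GV} has been proved in \cite{RP,BMDK}. Rigorous results on sparse spreading let the number of pulses grow, and recover the dense formula \cite{MT,KM}. For a fixed number of pulses, Raymond and Saad \cite{RS} derived a replica prediction with binary inputs and found that several solutions can coexist. Their ``partly regular'' ensemble has the degree profile of TH-CDMA. To our knowledge, this prediction has remained unproved.

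The general theorems on sparse inference \cite{CKPZ,CHL} require a symmetry that a CDMA chip does not have. They also require a convexity hypothesis, which is used for interpolation. Without convexity, Dominguez and Mourrat \cite{DM} showed for the stochastic block model that the limit, if it exists, is the Bethe functional at some fixed point. Which fixed point is selected was left open.

\subsection{Main Contribution and Novelties}
The main contribution is Theorem~\ref{thm:main}, which gives the limiting mutual information of TH-CDMA for all parameters and all inputs. Its new ingredient is Proposition~\ref{prop:up}: \emph{every} fixed point of density evolution gives an upper bound. This is proved by counting instead of interpolation, and it is what selects the fixed point. A second contribution is the strict ordering in $\Ns$ of Theorem~\ref{thm:gauss}. The Gaussian formula in that theorem could also be reached by the methods of \cite{BL}.

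Several known ideas enter the proofs. The counting step is a version of the star--edge entropy inequality \cite{Bow,BS}, and its role resembles that of the counting argument for the erasure channel in \cite{MMU}. Lemma~\ref{lem:local}(b) is an endogeny property in the sense of \cite{AB}. Monotonicity of a potential along density evolution is used in \cite{KYMP}. The lower bound follows the cavity scheme of \cite{ASS}, with pinning \cite{Mon} and concentration of posteriors \cite{BP}, much as in \cite{CKPZ,DM}.

\subsection{Paper Organization}
Section~\ref{sec:model} describes the channel. Section~\ref{sec:se} states the results, first for arbitrary inputs and then for Gaussian inputs. Section~\ref{sec:conc} concludes. The proofs are in the appendices.

\subsection{Notations}
Logarithms are natural, and rates are in nats per chip. The density of $\mathcal{CN}(0,1)$ is $\phi$. We write $H$ for entropy, $h_2$ for binary entropy, and $h$ for differential entropy, with counting measure on any discrete components. For a measure $\mu$, we set $\mu(f)=\int f\,d\mu$. The quadratic Wasserstein distance is $W_2$. A \emph{sign} is a uniform element of $\{-1,+1\}$.

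\section{Reference Model}\label{sec:model}
We use the synchronous channel of \cite{FD}, normalized to unit noise:
\begin{equation}
\bm y=\sqrt{\gamma}\,\bm S\bm b+\bm w .
\end{equation}
The $K$ symbols $b_k$ are independent with a common law $P$ on $\mathbb C$, and $\E|b_k|^2\leq1$. The $N$ noise samples are independent $\mathcal{CN}(0,1)$. The receiver knows $\bm S$. For brevity we write $d:=\Ns$.

\begin{definition}[TH matrix]
Let $N=dn$, and split the chips into $d$ blocks of size $n$. Each column of $\bm S$ has one nonzero entry in each block. The position of this entry is uniform, and its value is a sign divided by $\sqrt d$. All these choices are independent.
\end{definition}

The positions define a bipartite graph $G$ between users and chips, whose edges carry the signs. In the large-system limit (LSL), $d$ is fixed, $N\to\infty$, and $K/N\to\beta\in(0,\infty)$. We set
\[ \lambda:=\beta d,\qquad g:=\sqrt{\gamma/d}. \]
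The degree of a chip is then asymptotically $\mathrm{Poisson}(\lambda)$, and $g$ is the amplitude of a pulse.

\section{Spectral Efficiency of TH-CDMA}\label{sec:se}

\subsection{Theoretical framework}
Let $I_N(\bm S)$ be the mutual information between $\bm b$ and $\bm y$ for a given matrix, divided by $N$, and let $\bar I_N:=\E I_N(\bm S)$. Gaussian inputs maximize $I_N(\bm S)$, and give $N^{-1}\log\det(\bm I+\gamma\bm S\bm S^{\mathsf T})$. The limit will be expressed through single-user channels.

\begin{definition}[Observation]
An observation of $b\sim P$ is a random variable $A$, with values in a standard Borel space, jointly distributed with $b$. Its \emph{posterior law} is the law of the random measure $\Prob(b\in\cdot\,|A)$. We write $A\equiv A'$ if the posterior laws coincide. We write $A\preceq A'$ if the two can be coupled so that $b\to A'\to A$ is a Markov chain.
\end{definition}

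Unless coupled in this way, distinct observations of a symbol are conditionally independent given the symbol. In particular, $A^{\otimes j}$ denotes $j$ conditionally independent copies of $A$.

\begin{definition}[Density evolution]
Take, independently of each other and of $b$, a variable $D\sim\mathrm{Poisson}(\lambda)$, copies $(b_i,A^{(i)})$ of $(b,A)$, signs $s_i$, and $w\sim\mathcal{CN}(0,1)$. Let
\[ Z=g\sum_{i=1}^Ds_ib_i+w,\qquad \Xi=\big(D,(s_i,A^{(i)})_{1\leq i\leq D}\big). \]
Define the following observations of $b$:
\[ \sC A:=(gs_0b+Z,\ s_0,\ \Xi),\qquad \sT A:=(\sC A)^{\otimes(d-1)}. \]
We call $A$ a \emph{fixed point} if $\sT A\equiv A$.
\end{definition}

Thus $\sC A$ is what one chip reveals about a user when each interferer is known through $A$. Both $\sC$ and $\sT$ preserve $\preceq$ and $\equiv$. Set
\[ \cM(A):=I(b_1,\dots,b_D;Z\,|\,\Xi),\qquad J_j(A):=I\big(b;(\sC A)^{\otimes j}\big). \]
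The \emph{Bethe functional} is
\begin{equation}\label{eq:bethe}
\cI(A):=\cM(A)+\beta\big[\,d\,J_{d-1}(A)-(d-1)J_d(A)\big].
\end{equation}

\subsection{Optimum decoding with arbitrary inputs}

\begin{theorem}\label{thm:main}
Let $\Ns\geq1$, $\beta>0$ and $\gamma>0$, and let $P$ be any law with $\E|b|^2\leq1$. In the LSL, almost surely and in mean,
\begin{equation}\label{eq:main}
I_N(\bm S)\longrightarrow\min\{\cI(A):\ \sT A\equiv A\}.
\end{equation}
\end{theorem}

The theorem rests on two matching bounds.

\begin{proposition}\label{prop:up}
For $d\geq2$, every fixed point $A$ satisfies $\limsup\bar I_N\leq\cI(A)$.
\end{proposition}
\begin{IEEEproof}See Appendix~\ref{app:up}.\end{IEEEproof}

\begin{proposition}\label{prop:low}
For $d\geq2$, some fixed point $A$ satisfies $\liminf\bar I_N\geq\cI(A)$.
\end{proposition}
\begin{IEEEproof}See Appendix~\ref{app:low}.\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
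For $d\geq2$, the propositions show that the minimum is attained and equals $\lim\bar I_N$. For $d=1$, the only fixed point is the trivial observation, and $\cI=\cM$. Chips then carry disjoint sets of users, so $\bar I_N$ equals $\cM$ with $D$ replaced by a $\mathrm{Binomial}(K,1/N)$ variable. This converges to $\cM$.

Finally, $NI_N(\bm S)=I(b_k;\bm y)+I(\bm b;\bm y|b_k)$. The first term lies in $[0,\log(1+\gamma)]$, and the second does not depend on column $k$. McDiarmid's inequality \cite{BLM} and the Borel--Cantelli lemma give almost sure convergence.
\end{IEEEproof}

\begin{rem}
For BPSK, a posterior is a single number, and $\sT A\equiv A$ is the replica-symmetric equation of the partly regular ensemble in \cite{RS}. Theorem~\ref{thm:main} covers the region where its solutions coexist.
\end{rem}

Proposition~\ref{prop:up} can be understood as follows. A little side information turns any fixed point into one that is stable under small losses of information, without increasing the Bethe functional. Stability has two consequences. First, messages become local functions of the transmitted symbols and the channel outputs, so they can be placed on the finite graph. Second, finitely many bits per edge suffice to reconstruct them. Counting the graphs compatible with these bits then bounds $h(\bm y|\bm S)$.

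\subsection{Optimum decoding with Gaussian inputs}
For Gaussian inputs, \eqref{eq:main} reduces to a scalar recursion.

\begin{theorem}\label{thm:gauss}
There is a unique pair of laws, for $v\in[0,1]$ and $\tau\geq0$, such that the identities
\begin{equation}\label{eq:rde}
\tau=\frac{\gamma}{d+\gamma\sum_{i=1}^Dv_i},\qquad v=\frac1{1+\sum_{j=1}^{d-1}\tau_j}
\end{equation}
hold in distribution. Here $v_i$ and $\tau_j$ are independent copies, and $D\sim\mathrm{Poisson}(\beta d)$. The spectral efficiency of TH-CDMA with $\Ns=d$ is
\begin{equation}\label{eq:Cd}
C_d=\E\log\Big(1+\frac\gamma d\sum_{i=1}^Dv_i\Big)+\beta d\,\E\log\Big(1+\sum_{j=1}^{d-1}\tau_j\Big)-\beta(d-1)\,\E\log\Big(1+\sum_{j=1}^{d}\tau_j\Big).
\end{equation}
For all $\beta,\gamma>0$, one has $C_1<C_2<C_3<\cdots$, and $C_d$ tends to the spectral efficiency of DS-CDMA.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:gauss}.\end{IEEEproof}

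For $d=1$ one has $v=1$, and \eqref{eq:Cd} is \eqref{eq:FD}. For general $d$, the proof shows that iterating \eqref{eq:rde} converges geometrically, with ratio at most $\gamma/(1+\gamma)$.

\section{Conclusions}\label{sec:conc}
The rate of optimum decoding in random TH-CDMA has been determined for any number of pulses and any input law of finite power. It is the smallest value of the Bethe functional at a fixed point of density evolution. With Gaussian inputs, every additional pulse strictly increases spectral efficiency, and no finite number of pulses reaches that of DS-CDMA.

For $\Ns\geq2$, the answer is a fixed-point characterization rather than an elementary expression. Uniqueness of the minimizer for non-Gaussian inputs, symbol error probabilities, and linear receivers are not addressed here.

\appendices

\section{Continuity in the Input Distribution}\label{app:cont}
The first lemma is a simple form of the Wasserstein continuity of entropy \cite{PW}.

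\begin{lemma}\label{lem:w2}
Let $\bm u,\bm u'$ be square-integrable random vectors in $\mathbb C^m$, and let $\Delta=\E\|\bm u-\bm u'\|^2$. For independent standard noise $\bm w$,
\[ |I(\bm u;\bm u+\bm w)-I(\bm u';\bm u'+\bm w)|\leq2\sqrt{m\Delta}+\Delta. \]
\end{lemma}
\begin{IEEEproof}
Write $\bm w=\bm w_1+\bm w_2$, with independent parts of variances $1/(1+t)$ and $t/(1+t)$. By data processing,
\[ I(\bm u;\bm u+\bm w)\leq I(\bm u';\bm u'+\bm w_1)+I(\bm u-\bm u';\bm u-\bm u'+\bm w_2). \]
Since $h(\bm u'+\bm w_1)\leq h(\bm u'+\bm w)$, the first term is at most $I(\bm u';\bm u'+\bm w)+mt$. The second is at most $\Delta(1+1/t)$. Optimize over $t>0$, and exchange $\bm u$ and $\bm u'$.
\end{IEEEproof}

\begin{lemma}\label{lem:cont}
Let $P_m\to P$ in $W_2$, and let $A_m$ be a fixed point for the input law $P_m$. Then there is a fixed point $A$ for $P$ such that $\cI(A_m)\to\cI(A)$ along a subsequence.
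\end{lemma}
\begin{IEEEproof}
The posterior laws of the $A_m$ have barycenters $P_m$, so they are tight. Along a subsequence they converge to a law with barycenter $P$, which is the posterior law of some observation $A$. Couple the posteriors so that $\mu_m\to\mu$ weakly, almost surely. Then $\liminf\mu_m(|x|^2)\geq\mu(|x|^2)$, and the expectations converge. Hence the second moments converge in $L^1$, and $\E W_2^2(\mu_m,\mu)\to0$.

Condition on the degrees, signs and posteriors of the interferers. Then $\cM$ is a mutual information of the form in Lemma~\ref{lem:w2}, and $J_j$ is a difference of two such. Therefore $\cI(A_m)\to\cI(A)$.

Under the same conditioning, let $p_j$ be the density of interference plus noise in chip $j$. These densities converge uniformly as $m\to\infty$. For bounded continuous $f$, the function
\[ (y_1,\dots,y_{d-1})\mapsto\int f(x)\prod_jp_j(y_j-gs_jx)\,P_m(dx) \]
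therefore converges pointwise. For $f=1$ its limit is a positive probability density, so convergence also holds in $L^1$ by Scheff\'e's lemma. By Bayes' rule, the posterior law of $\sT A_m$ converges to that of $\sT A$. Hence $\sT A\equiv A$.
\end{IEEEproof}

\section{Proof of Proposition~\ref{prop:up}}\label{app:up}
Let $A_0$ be a fixed point, and let $\epsilon\in(0,1)$. Parts 1 and 2 construct a stable fixed point and show that its messages are local. Part 3 contains the counting bound, which is applied in Part 4.

\medskip\noindent\textit{Part 1: A stable fixed point.}

Give the receiver side information $\theta$ on each symbol. If $|b|>1/\epsilon$, then $\theta=b$. Otherwise $\theta=b$ with probability $\epsilon$, and $\theta$ is a blank $*$ with probability $1-\epsilon$. Independence of the users gives $I(\bm\theta;\bm y|\bm S)\leq\sum_kI(\theta_k;\bm y|\bm S,(b_i)_{i\neq k})$. Hence
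\begin{equation}\label{eq:cost}
N\bar I_N\leq I(\bm b;\bm y|\bm S,\bm\theta)+K\xi_\epsilon,\qquad \xi_\epsilon:=h_2(\Prob(\theta\neq*))+\gamma\,\E[|b|^2;\theta\neq*],
\end{equation}
and $\xi_\epsilon\to0$ as $\epsilon\to0$.

For observations $A,B$ with $I(b;B)<\infty$, define
\[ \cF(A,B):=\cM(A)+\beta I(b;B^{\otimes d}|\theta)-\lambda I(b;B|A). \]
Write $A_t\uparrow A$ if the $\sigma$-fields of the $A_t$ increase to that of $A$. In that case posteriors converge almost surely, and $\sC A_t\uparrow\sC A$. If also $B_t\uparrow B$, then
\begin{equation}\label{eq:mono}
\cF(A_t,B_t)\to\cF(A,B).
\end{equation}
Indeed, $\cM(A)$ is a constant minus the information that the $A^{(i)}$ carry about $Z$, and $I(b;B|A)=I(b;B)-I(A;B)$. Each of these finite mutual informations is continuous along increasing $\sigma$-fields.

Define recursively
\[ B_t=\sC A_t,\qquad V_t=\sT A_t,\qquad A_{t+1}=(\theta,V_t). \]
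Since $V_0\equiv A_0$, we have $A_0\preceq A_1$, and by induction $A_t\preceq A_{t+1}$. Couple successive terms, and replace $A_t$ by the equivalent observation $(A_0,\dots,A_t)$. Then $A_t\uparrow A$ for some $A$. Set $B=\sC A$ and $V=\sT A$. We obtain
\begin{equation}\label{eq:V}
V_t\uparrow V,\qquad A\equiv(\theta,V),\qquad V\equiv\sT(\theta,V),\qquad A_0\preceq V.
\end{equation}

\begin{lemma}\label{lem:pot}
$\cF(A,B)\leq\cI(A_0)$.
\end{lemma}
\begin{IEEEproof}
We have $I(b;B_0|A_0)=J_d(A_0)-J_{d-1}(A_0)$ and $I(b;B_0^{\otimes d}|\theta)\leq J_d(A_0)$. So $\cF(A_0,B_0)\leq\cI(A_0)$. By \eqref{eq:mono}, it suffices to show that no update increases $\cF$.

The difference $\cM(A_t)-\cM(A_{t+1})$ is the information that the $A_{t+1}^{(i)}$ jointly carry about $Z$, given the degree, the signs and the $A_t^{(i)}$. They are independent under this conditioning, so the joint information is at least the sum of the individual ones. Since $k\Prob(D=k)=\lambda\Prob(D=k-1)$,
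\[ \cM(A_t)-\cM(A_{t+1})\geq\lambda I(A_{t+1};B_t|A_t)=\lambda\big[I(b;B_t|A_t)-I(b;B_t|A_{t+1})\big]. \]
Thus $\cF(A_{t+1},B_t)\leq\cF(A_t,B_t)$.

Next, upgrade the $d$ copies of $B_t$ to $B_{t+1}$ one at a time. At each step, $\theta$ and the other $d-1$ copies dominate $A_{t+1}$. Conditioning on a further conditionally independent observation can only reduce the information gained about $b$. Therefore
\[ I(b;B_{t+1}^{\otimes d}|\theta)-I(b;B_t^{\otimes d}|\theta)\leq d\big[I(b;B_{t+1}|A_{t+1})-I(b;B_t|A_{t+1})\big]. \]
Thus $\cF(A_{t+1},B_{t+1})\leq\cF(A_{t+1},B_t)$.
\end{IEEEproof}

Let $\mu$ be the posterior given $V$, let $\alpha$ be its law, and let $W(\cdot|x)$ be its law given $b=x$. The next lemma shows that $\theta$ compensates for quantization and rare erasures.

\begin{lemma}\label{lem:quant}
There are a measurable map $Q$ into a finite set $\{0,\dots,M\}$ and a number $\delta\in(0,1)$ with the following property. If $V'$ is $Q(\mu)$, independently replaced by $0$ with probability $\delta$, then $V\preceq(\theta,V')$.
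\end{lemma}
\begin{IEEEproof}
The observation $V=\sT A$ consists of chip outputs in Gaussian noise, together with variables independent of $b$. Hence $\ell_\mu:=d\mu/dP$ has a positive continuous version on $\operatorname{supp}P$, and $W(d\mu|x)=\ell_\mu(x)\alpha(d\mu)$ is a probability measure for every $x\in\operatorname{supp}P$. By Scheff\'e's lemma, $x\mapsto W(\cdot|x)$ is continuous in total variation.

Let $X$ be the compact set $\{x\in\operatorname{supp}P:|x|\leq1/\epsilon\}$. Put
\[ c=\int\min_X\ell_\mu\,\alpha(d\mu)\in(0,1],\qquad \nu_0(d\mu)=c^{-1}\min_X\ell_\mu\,\alpha(d\mu). \]
Then $c\nu_0\leq W(\cdot|x)$ for all $x\in X$.

The space $C(X)$ is separable. We can therefore partition the posteriors into cells $E_1,E_2,\dots$ such that $\ell_{\mu'}\leq(1+\epsilon/2)\ell_\mu$ on $X$ whenever $\mu,\mu'$ share a cell. Discard the null cells, and set $\nu_i=\alpha(\cdot|E_i)$. By Dini's theorem, there is $M$ with $W(\bigcup_{i>M}E_i|x)\leq c\epsilon/4$ on $X$. Let $Q=i$ on $E_i$ for $i\leq M$, let $Q=0$ elsewhere, and take $\delta=c\epsilon/4$.

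For $x\in X$ we have $\Prob(V'=0|x)\,\nu_0\leq(\epsilon/2)W(\cdot|x)$. For $i\geq1$ we have $\Prob(V'=i|x)\,\nu_i\leq(1+\epsilon/2)W(\cdot\cap E_i|x)$. Since $(1-\epsilon)(1+\epsilon)\leq1$, the measure
\[ W(\cdot|x)-(1-\epsilon)\sum_{i=0}^M\Prob(V'=i|x)\,\nu_i \]
is nonnegative, with mass $\epsilon$.

Now process $(\theta,V')$ as follows. If $\theta=*$, sample from $\nu_{V'}$. If $\theta=x\in X$, sample from the last measure, normalized. If $\theta=x\notin X$, sample from $W(\cdot|x)$. The output has law $W(\cdot|x)$ given $b=x$.
\end{IEEEproof}

\medskip\noindent\textit{Part 2: Messages are local.}

A \emph{branch} is the following random tree. Its root is a user, every user has $d-1$ child chips, and every chip has $\mathrm{Poisson}(\lambda)$ child users. Users carry $(b,\theta)$, edges carry signs, and each chip outputs $y=g\sum sb+w$, summed over its neighbors. Generation $t$ consists of the users at distance $2t$ from the root.

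The \emph{data} are the shape, the signs, the outputs, and the $\theta$ of all users except the root. Let $\mathcal D_t$ be the data down to generation $t$. Let $\mathcal G_t$ consist of $\mathcal D_t$ and the symbols down to generation $t$.

By $V\equiv\sT(\theta,V)$ and Kolmogorov's extension theorem, we can attach a posterior $\mu_k$ to every user $k$ so that the following hold.
\begin{itemize}
\item Given $\mathcal G_t$, the $\mu_k$ of generation $t$ are independent, with laws $W(\cdot|b_k)$.
\item Each $\mu_k$ is computed by Bayes' rule from the child chips of $k$ and the pairs $(\theta,\mu)$ of its grandchildren.
\end{itemize}
For every $t$, the root value $\mu$ is then the posterior of the root symbol given $\mathcal D_t$ and the $\mu_k$ of generation $t$. Put $L_k=Q(\mu_k)$.

\begin{lemma}\label{lem:local}
Almost surely, $\mu$ is (a) a function of the data and the $L_k$ of the non-root users, and also (b) a function of the data and the symbols.
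\end{lemma}
\begin{IEEEproof}
Keep each user of generation $t\geq1$ independently with probability $1-\delta$, and call the kept set $\mathcal K$. Set $V'_k=L_k$ on $\mathcal K$ and $V'_k=0$ off $\mathcal K$. Let $\mu'_t$ be the root posterior given $\mathcal D_t$ and the $V'_k$.

By Lemma~\ref{lem:quant} and \eqref{eq:V}, each $(\theta_k,V'_k)$ dominates $A_0$. The resulting observation of the root therefore dominates $V_{t-1}$. Let $f$ be bounded, real and continuous. Since $\mu'_t(f)$ is a conditional expectation of $\mu(f)$, and $V_{t-1}\uparrow V$,
\begin{equation}\label{eq:stable}
\E|\mu(f)-\mu_t'(f)|^2=\E\mu(f)^2-\E\mu'_t(f)^2\to0 .
\end{equation}
The set $\mathcal K$ is independent of the rest. So the conditional expectation of $\mu(f)$ given $\mathcal D_t$ and the $L_k$ of generation $t$ is at least as close to $\mu(f)$. Letting $f$ range over a countable determining family proves (a).

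Given $\mathcal G_t$, the variable $\mu(f)$ is a function of the independent $\mu_k$ of generation $t$. Let $\sum_Uf_U$ be its orthogonal (Hoeffding) decomposition, indexed by the subsets $U$ of this generation. Its best predictor from $\mathcal G_t$, $\mathcal K$ and $(\mu_k)_{k\in\mathcal K}$ is $\sum_{U\subseteq\mathcal K}f_U$. Given $\mathcal G_t$, the mean square error of this predictor is
\[ \sum_U\big(1-(1-\delta)^{|U|}\big)\E[f_U^2|\mathcal G_t]\geq\delta\Var(\mu(f)|\mathcal G_t). \]
Since $\mu'_t(f)$ is a predictor of this kind, \eqref{eq:stable} gives $\E\Var(\mu(f)|\mathcal G_t)\to0$. This proves (b).
\end{IEEEproof}

Both functions are limits of conditional expectations, so they do not depend on the order of children.

\medskip\noindent\textit{Part 3: Counting.}

Let $\mathbb T$ be the local limit of the user--chip graph, with its symbols, side information, signs and noises. In $\mathbb T$, the component of a user after removal of one of its edges is a branch. We write $\partial k$ and $\partial a$ for the edges at user $k$ and at chip $a$. The edges at a chip are listed in random order, and $D$ is their number.

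\begin{lemma}\label{lem:count}
Let $\Lambda_e$ be a finite-valued measurable function of $\mathbb T$ rooted at the edge $e$, which determines the sign of $e$. Let $\bm s$ collect all signs of the finite system. Then
\begin{equation}\label{eq:count}
\limsup\frac1Nh(\bm y,\bm s|G,\bm\theta)\leq\beta H(\Lambda_{\partial k}|\theta_k)+h(y_a,\Lambda_{\partial a}|D)-\lambda H(\Lambda_e),
\end{equation}
where the right-hand side is computed on $\mathbb T$.
\end{lemma}
\begin{IEEEproof}
Let $p$ be the law of $\Lambda_e$, and $\mathcal L$ its support. Approximate $\Lambda_e$ in probability by $\mathcal L$-valued functions of the radius-$r$ neighborhood that retain the true sign. Use them to label the edges of $G$. Where the neighborhood is not a tree, use any label with the true sign.

For fixed $r$, the neighborhoods of one or two vertices or edges converge in total variation to independent neighborhoods in $\mathbb T$. Let $r\to\infty$ slowly enough with $N$. Then the laws of $(\theta_k,\Lambda_{\partial k})$ and $(y_a,\Lambda_{\partial a})$ converge in total variation to those on $\mathbb T$. Moreover, the number $K_l$ of edges with label $l$ in any one block satisfies $K_l/n\to\lambda p_l$ in probability.

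Index edges by (user, block), so that $G$ assigns a chip to each index. The graph is independent of $\bm\theta$ and has entropy $dK\log n$. Hence
\begin{equation}\label{eq:chain}
h(\bm y,\bm s|G,\bm\theta)\leq h(\bm y,\bm\Lambda|G,\bm\theta)=H(\bm\Lambda|\bm\theta)+h(\bm y,G|\bm\Lambda,\bm\theta)-dK\log n.
\end{equation}
By subadditivity, the first term is at most $K[H(\Lambda_{\partial k}|\theta_k)+o(1)]$.

We bound the remaining terms block by block. Let $c_{al}$ count the edges with label $l$ at chip $a$, and let $\bm c_a=(c_{al})_l$. Given the labels and these counts, the block has $\prod_l(K_l!/\prod_ac_{al}!)$ possible assignments. Its contribution to \eqref{eq:chain} is therefore at most
\[ \sum_a\Big[h(y_a,\bm c_a)-\E\sum_l\log c_{al}!\Big]+\E\sum_l\log K_l!-K\log n. \]
By Stirling's formula, the last two terms sum to $n[\lambda\log\lambda-\lambda-\lambda H(p)]+o(n)$. Ordering the edges of $a$ at random adds $\E\log(D_a!/\prod_lc_{al}!)$ to the entropy, where $D_a$ is the degree. So each bracket equals
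\[ h(y_a,\Lambda_{\partial a}|D_a)+H(D_a)-\E\log D_a!\,. \]
Here $H(D_a)-\E\log D_a!\to\lambda-\lambda\log\lambda$.

Finally, $h(y_a,\Lambda_{\partial a}|D_a)$ equals $\E[\log\pi+|y_a|^2+D_a\log|\mathcal L|]$ minus a relative entropy, whose reference is a standard Gaussian output with uniform labels. The expectation converges, and relative entropy is lower semicontinuous. So the limit superior is at most the value on $\mathbb T$. Summing over the $d$ blocks gives \eqref{eq:count}.
\end{IEEEproof}

\medskip\noindent\textit{Part 4: Choice of labels.}

For an edge $e=(k,a)$ of $\mathbb T$, the branch \emph{behind} $e$ is the component of $k$ after removal of $e$. By Lemma~\ref{lem:local}(b), this branch determines $\mu_e$ and $L_e=Q(\mu_e)$. Along every branch these variables have the joint law of Part 2.

Let $[\cdot]_m$ be nested finite quantizers of $\mathbb C\cup\{*\}$ that generate the Borel sets. Define two finite-valued records.
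\begin{itemize}
\item $\hat A_e$ is the branch behind $e$ down to generation $m$, up to isomorphism. Users, including the root, are marked by $(L,[\theta]_m)$, chips by $[y]_m$, and edges by their signs. If a chip has more than $m$ children, its descendants are replaced by an overflow mark.
\item $\hat B_e$ consists of the sign of $e$, of $[y_a]_m$, and of the multiset of pairs (sign, $\hat A_{e'}$) over $e'\in\partial a\setminus\{e\}$. If there are more than $m$ such pairs, the multiset is replaced by an overflow mark.
\end{itemize}
Both are observations of $b_k$, and they are conditionally independent given $b_k$. So are $\theta_k$ and the $d$ records $\hat B_e$, $e\in\partial k$. We apply Lemma~\ref{lem:count} with $\Lambda_e=(\hat A_e,\hat B_e)$.

At a chip, the $\hat B$'s are functions of the output, the signs and the $\hat A$'s, and the $\hat A$'s are independent. Hence
\[ h(y_a,\Lambda_{\partial a}|D)=\lambda\log2+\lambda H(\hat A)+h(w)+\cM(\hat A). \]
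At a user, $\hat A_e$ is a function of $L_e$, $\theta_k$ and the $\hat B_{e'}$ with $e'\in\partial k\setminus\{e\}$. Let $\omega_m$ be the conditional entropy of $L_e$ given these $\hat B_{e'}$. Then
\[ H(\Lambda_{\partial k}|\theta_k)\leq I(b;\hat B^{\otimes d}|\theta)+dH(\hat B|b)+d\omega_m. \]
At an edge,
\[ H(\Lambda_e)=H(\hat A)+I(b;\hat B|\hat A)+H(\hat B|b). \]
On the left of \eqref{eq:count}, $h(\bm y,\bm s|G,\bm\theta)=Kd\log2+Nh(w)+I(\bm b;\bm y|\bm S,\bm\theta)$. After cancellation,
\begin{equation}\label{eq:hat}
\limsup\frac1NI(\bm b;\bm y|\bm S,\bm\theta)\leq\cF(\hat A,\hat B)+\lambda\omega_m.
\end{equation}

Now let $m\to\infty$. The $\hat B_{e'}$ increase to the data and the non-root labels of the branch behind $e$. So $\omega_m\to0$ by Lemma~\ref{lem:local}(a). For the same reason, the limit of $\hat A_e$ determines $(\theta_k,\mu_e)$.

This limit is also a function of $\theta_k$, the data and all the posteriors in the branch. For these, $(\theta_k,\mu_e)$ is a sufficient statistic, by Part 2 and martingale convergence. The limit of $\hat A_e$ is therefore equivalent to $A$, and that of $\hat B_e$ is equivalent to $\sC A=B$.

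By \eqref{eq:mono}, the right-hand side of \eqref{eq:hat} tends to $\cF(A,B)$. Lemma~\ref{lem:pot} and \eqref{eq:cost} give $\limsup\bar I_N\leq\cI(A_0)+\beta\xi_\epsilon$. Letting $\epsilon\to0$ completes the proof.

\section{Proof of Proposition~\ref{prop:low}}\label{app:low}
It suffices to treat inputs with finite support. Indeed, conditional expectations of $b$ on refining finite partitions give laws $P_m\to P$ in $W_2$. By Lemma~\ref{lem:w2}, the corresponding $\bar I_N$ converge uniformly in $N$. Lemma~\ref{lem:cont} then transfers the statement from $P_m$ to $P$.

Let $\cX$ be the finite support of $P$. Implied constants may depend on $d,\beta,\gamma$ and $P$.

\medskip\noindent\textit{Part 1: Pinning and choice of a subsequence.}

Consider $n$ chips per block and a Poisson number of users. \emph{Pin} each chip independently with probability $1-e^{-\epsilon}$, meaning that its noiseless output $z_a=y_a-w_a$ is revealed. Let $\cO$ be all that the receiver knows, including $\bm S$ and the set of pinned chips.

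Suppose that users with symbols $\bm x$ are added, possibly with new chips that carry only these users. Given $\bm x$, the new system reduces to the old one. Mutual information therefore increases by the information that the new observation carries about $\bm x$. This lies between $0$ and $\log|\cX|$ per added user.

Let $F_n(\epsilon)=I(\bm b;\cO|\bm S)$ when the mean number of users is $\lambda n$. Since $H(z_a|\bm S)\leq\lambda\log|\cX|$,
\[ F_n(\epsilon)=N\bar I_N+o(n)+O(\epsilon n). \]
The \emph{base system} has $n$ chips per block and a mean number of users $\kappa_n=\lambda n(n/(n+1))^{d-1}$. The systems of sizes $n$ and $n+1$ are obtained from it as follows.
\begin{enumerate}
\item[(i)] For size $n$, add a Poisson number of users, with mean $\lambda n-\kappa_n\to\lambda(d-1)$.
\item[(ii)] For size $n+1$, add one chip to each block, together with the users that visit new chips. The users that visit a given new chip, and no other, are Poisson in number with mean tending to $\lambda$. The mean number of users visiting two new chips is $O(1/n)$.
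\end{enumerate}
In particular, $F_{n+1}-F_n$ is bounded.

Let $n_1=N/d$ run through a sequence that attains $\liminf\bar I_N$. Draw an integer $n$ uniformly from $[n_1^{4/5},n_1)$, and $\epsilon$ uniformly from $[0,n_1^{-1/10}]$. By telescoping, the mean of $F_{n+1}(\epsilon)-F_n(\epsilon)$ is $d\bar I_N+o(1)$.

In the base system, let $\Psi_n(\epsilon)=H(z_a|\cO,a)$ for a uniform chip $a$. This function is bounded and nonincreasing. So $\Psi_n(\epsilon)-\Psi_n(\epsilon+n_1^{-1/5})$ is nonnegative, with mean $O(n_1^{-1/10})$. By Markov's inequality, there is a sequence with $n\to\infty$ and $\epsilon\to0$ along which this difference vanishes and
\begin{equation}\label{eq:incr}
\limsup(F_{n+1}-F_n)\leq d\liminf\bar I_N.
\end{equation}

Raising $\epsilon$ by $n_1^{-1/5}\geq n^{-1/4}$ pins a Poisson number of uniform chips in each block, with mean at least $n^{3/4}$. Let $\Gamma$ consist of $m=\lceil n^{2/3}\rceil$ independent uniform chips from each block. Given $\cO$, the variables $z_a$ and $w_a$ determine each other. Hence, in the base system,
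\begin{equation}\label{eq:pin}
I\big(w_a;(w_{a'})_{a'\in\Gamma}\,|\,\cO,a,\Gamma\big)\to0 .
\end{equation}
The same holds when $a$ is uniform in a prescribed block. All limits below are taken along this sequence.

\medskip\noindent\textit{Part 2: Chips decouple.}

Write $\langle\cdot\rangle$ for expectation given $\cO$ in the base system. For $u$ in the finite set $\mathcal U=\pm g\cX$, let
\[ r_u(w)=\phi(w-u)/\phi(w),\qquad \ell_a(u)=\langle r_u(w_a)\rangle. \]

\begin{lemma}\label{lem:dec}
Along a subsequence, there is a law $\zeta$ on $(0,\infty)^{\mathcal U}$, with all coordinate means equal to $1$, for which the following holds. Fix $k$, and let $a_1,\dots,a_k$ be independent chips, each uniform in a prescribed block. Then the array
\[ \Big(\Big\langle\prod_{i\leq k}r_{u_i}(w_{a_i})\Big\rangle\Big)_{\bm u\in\mathcal U^k} \]
is uniformly integrable. It converges in law to $(\prod_i\ell_i(u_i))_{\bm u}$, where the $\ell_i$ are independent with law $\zeta$.
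\end{lemma}
\begin{IEEEproof}
All moments of $r_u(w)$ are finite, which gives uniform integrability. By \eqref{eq:pin}, the chain rule and Pinsker's inequality, the posterior of $(w_{a_i})_{i\leq k}$ approaches the product of its marginals in expected total variation. Each entry of the array thus differs from $\prod_i\ell_{a_i}(u_i)$ by $o(1)$ in $L^1$.

The law of $\ell_a$ is the same for all chips, and $\E\ell_a(u)=1$. Also $\log\ell_a(u)\geq\langle\log r_u(w_a)\rangle$, so this law is tight in $(0,\infty)^{\mathcal U}$. Let $\zeta$ be a subsequential limit. It remains to show that, for bounded Lipschitz $\psi$, the average of $\psi(\ell_a)$ over a block has vanishing variance.

Fix a measurable $f:\mathbb C\to[-1,1]$ and $|t|\leq1/6$, and put $\chi=\frac13+tf$. Draw $m$ independent uniform chips $a_1,\dots,a_m$ from the block. Generate test bits $o_i\sim\mathrm{Bernoulli}(\chi(w_{a_i}))$, and let
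\[ Y=-\sum_{i\leq m}\log\Prob(o_i\,|\,\cO,a_{\leq i},o_{<i}). \]
Each summand is bounded by $\log6$. Its mean given $(\cO,a_{<i},o_{<i})$ is the block average of $h_2(\E[\chi(w_a)|\cO,a_{<i},o_{<i}])$. By \eqref{eq:pin} and data processing, the earlier bits change this average by $o(1)$ in $L^1$, uniformly in $i$. Since martingale differences are orthogonal,
\begin{equation}\label{eq:Y}
\frac Ym=\frac1n\sum_ah_2\Big(\frac13+t\langle f(w_a)\rangle\Big)+o(1)\quad\text{in }L^1.
\end{equation}

We claim that $\Var Y=O(n)$. The variable $Y$ is the difference of two log-densities of the received values, one with the test bits and one without. Both are conditional on $\bm S$ and on the locations of pins and tests. Each is a function of independent ingredients: the Poisson process of users, the pair (noise, pin indicator) at each chip, and the location and randomness of each test.

We use the Efron--Stein inequality \cite{BLM}, $\Var R\leq\sum_i\E(R-R_i)^2$, where $R_i$ does not depend on ingredient $i$. For the users we use the Poisson Poincar\'e inequality \cite{LP}. It bounds the variance by $\kappa_n$ times the mean square change caused by adding one user. The changes are as follows.
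\begin{itemize}
\item Adding a user with symbol $x$ changes the log-density by $\log P(x)-\log\Prob(x|\text{new data})$, by Bayes' rule. This has bounded mean square, because $\cX$ is finite.
\item Omitting a test bit changes it by at most $\log6$.
\item Omitting everything received at chip $a$ changes it by the logarithm of a conditional density $p\leq1$. Let $p_0$ be the product of $\phi(y_a)$ with the uniform laws on the test bits at $a$ and, if $a$ is pinned, on the at most $|\cX|^{D_a}$ values of $z_a$. Then $\E\log^2p_0=O(1)$ and $\Prob(p<e^{-s}p_0)\leq e^{-s}$ for $s\geq0$. Hence $\E\log^2p=O(1)$.
\end{itemize}
This proves the claim. Since $n/m^2\to0$, the bounded average in \eqref{eq:Y} has vanishing variance.

Consider the functions $\psi\in C[-1,1]$ for which the block average of $\psi(\langle f(w_a)\rangle)$ has vanishing variance. They form a closed subspace, which contains $s\mapsto h_2(\frac13+ts)$ for all $|t|\leq1/6$. No derivative of $h_2$ vanishes at $1/3$. Differentiating at $t=0$, we find that the subspace contains every monomial.

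Polynomials in several variables are linear combinations of powers of linear forms. The conclusion therefore extends to continuous functions of $(\langle\min\{r_u(w_a),M\}\rangle)_{u\in\mathcal U}$, for any $M$. The truncation error in $L^1$ tends to $0$ as $M\to\infty$, uniformly in $n$. This gives the required statement for $\psi(\ell_a)$.
\end{IEEEproof}

\medskip\noindent\textit{Part 3: The cavity computation.}

Define an observation $B=(s,\ell)$, where $s$ is a sign, by
\[ \Prob(s,d\ell\,|\,b)=\tfrac12\,\ell(gsb)\,\zeta(d\ell). \]
Add to the base system a fixed finite set of new users and new chips. Each new user is joined to some new chips, and to old chips drawn uniformly from prescribed blocks. With probability $1-o(1)$, the old chips drawn are distinct, and none of the chips involved is pinned.

On this event, adding the contribution $u_i$ to the old chip $a_i$ is the same as shifting its noise by $u_i$. These shifts multiply the law of $\cO$ by the density $\langle\prod_ir_{u_i}(w_{a_i})\rangle$. The new chips contribute independent Gaussian likelihood factors. By Lemma~\ref{lem:dec}, the likelihoods of the possible values of the new symbols converge jointly in law, and are uniformly integrable.

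The expectation of a bounded continuous function of the posterior is the expectation of a continuous, linearly bounded function of these likelihoods. Hence \emph{the posterior law of the new symbols converges to the one obtained by replacing each edge to an old chip with an independent copy of $B$.} Mutual informations converge too. By dominated convergence, the same holds for the random additions (i) and (ii).

Put $A=B^{\otimes(d-1)}$. In the system of size $n+1$, attach one further user to a single chip of the first block. By symmetry, its posterior law is the same whether this chip is the new one or a uniform old one. In the limit, the first choice gives $\sC A$ and the second gives $B$. Therefore $B\equiv\sC A$, and $A$ is a fixed point.

Addition (i) increases mutual information by $\lambda(d-1)J_d(A)+o(1)$. In the limit, addition (ii) consists of $d$ independent chips, each with $\mathrm{Poisson}(\lambda)$ users observed through $A$. It increases mutual information by $d[\lambda J_{d-1}(A)+\cM(A)]+o(1)$. Subtracting, and using $\lambda=\beta d$, we obtain
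\[ F_{n+1}-F_n\to d\,\cI(A). \]
Together with \eqref{eq:incr}, this proves the proposition.

\section{Proof of Theorem~\ref{thm:gauss}}\label{app:gauss}
\noindent\textit{Part 1: The formula.}

Let $P=\mathcal{CN}(0,1)$. Consider observations through a Gaussian channel whose signal-to-noise ratio is random, known, and independent of $b$. They are described by the law of the posterior variance $v$, and $\sT$ acts on this law by \eqref{eq:rde}. For such observations, $\cM$, $J_{d-1}$ and $J_d$ are the three expectations in \eqref{eq:Cd}.

After one iteration, $v\in[1/(1+\gamma),1]$. Suppose that two laws can be coupled with $|\log v-\log v'|\leq\Delta$. Using the same degrees gives $|\log\tau-\log\tau'|\leq\Delta$. Since $\sum_{j<d}\tau_j\leq\gamma$, the next iterates differ by at most $\gamma\Delta/(1+\gamma)$ on the logarithmic scale. The recursion is thus a contraction. It has a unique solution, to which it converges from every start.

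In the order $\preceq$, any fixed point of $\sT$ lies between the iterates started from $v=1$ and from $v=0$. The functionals $\cM$ and $J_j$ are monotone in this order. So every fixed point gives the value \eqref{eq:Cd}, and Theorem~\ref{thm:main} applies.

\medskip\noindent\textit{Part 2: Strict monotonicity.}

Arrange the chips in a $d\times(d+1)$ array of equal cells. Use the rows as blocks for $\Ns=d$, and the columns as blocks for $\Ns=d+1$. Replace users of the first kind by users of the second kind, one at a time.

At a given step, let $\bm R=(\bm I+\gamma\bm S'\bm S'^{\mathsf T})^{-1}$, where $\bm S'$ holds the other $K-1$ signatures. The remaining signature $\bm s$ contributes $\log(1+\gamma\bm s^{\mathsf T}\bm R\bm s)$ to the log-determinant. Because the signs are independent, the off-diagonal part of $\bm s^{\mathsf T}\bm R\bm s$ has mean square $O(N^{-2}\operatorname{tr}\bm R^2)=O(1/N)$.

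Changing one signature changes $\bm R$ by at most $2$ in trace norm. By the Efron--Stein inequality, the average over a cell of a Lipschitz function of $R_{aa}$ has variance $O(1/N)$. By symmetry, its mean is the same for all cells. Let $\rho\in[0,1]$ have the law of $R_{aa}$, and let $\bar\rho_j$ be the mean of $j$ independent copies. A user with $j\in\{d,d+1\}$ pulses then contributes $\E\log(1+\gamma\bar\rho_j)+o(1)$, uniformly over the steps.

The conditional expectation of $\bar\rho_d$, given the unordered sample of size $d+1$, is $\bar\rho_{d+1}$. Strong concavity of the logarithm gives
\[ \E\log(1+\gamma\bar\rho_{d+1})-\E\log(1+\gamma\bar\rho_d)\geq\frac{\gamma^2}{2(1+\gamma)^2}\,\frac{\Var\rho}{d(d+1)}. \]
On an empty chip, $R_{aa}=1$. On a chip of a user that meets no other user, $R_{aa}\leq1-\gamma/((d+1)(1+\gamma))$. Both events have probability bounded away from zero, so $\Var\rho$ is bounded away from zero as well. Summing over the $K$ steps gives $C_{d+1}>C_d$.

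\medskip\noindent\textit{Part 3: The limit $d\to\infty$.}

The sum $(\gamma/d)\sum_{i\leq D}v_i$ has mean $\beta\gamma\E v$ and variance at most $\beta\gamma^2/d$. Along any subsequence on which $\E v$ converges, it follows that $d\tau\to\gamma\eta$ and $v\to1/(1+\gamma\eta)$ in probability. Here $\eta$ is the unique positive root of
\[ \eta+\frac{\beta\gamma\eta}{1+\gamma\eta}=1. \]
Moreover, with $v$ and $\tau$ independent,
\[ (d-1)(J_d-J_{d-1})=(d-1)\,\E\log(1+v\tau)\to\frac{\gamma\eta}{1+\gamma\eta}. \]
Hence $C_d\to\beta\log(1+\gamma\eta)-\log\eta+\eta-1$, which is the spectral efficiency of DS-CDMA \cite{VS,SV}.

\end{document}
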